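\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\CC{\mathbb C}
\newcommand\ii{\mathbf i}
\newcommand\bh{\mathbf h}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cY{\mathcal Y}
\newcommand\cE{\mathcal E}
\newcommand\cI{\mathcal I}
\newcommand\ol{\overline}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title[Gaussian free field on rail-yard graphs]{Gaussian free field fluctuations on rail-yard graphs with arbitrary weights}
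\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random pure dimer coverings on rail-yard graphs whose letters and weights are arbitrary, subject only to the finiteness of the partition function. To each such graph we associate a parametrization of its liquid region by the upper half plane, and an explicit number $\Lambda$ which plays the role of the inverse mesh size. Along any sequence of graphs, the centered height function converges to the Gaussian free field, in law and in covariance, if and only if $\Lambda\to\infty$. The convergence holds in every local Sobolev space of negative order, and the variance at a point is $2\pi^{-2}\log\Lambda+O(1)$. This removes the periodicity, separation and alternation hypotheses from the central limit theorem of Li and Vuleti\'c. The technique is a steepest descent analysis whose constants do not depend on the graph.
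\end{abstract}

\maketitle

\section{Introduction}

A dimer covering of a planar bipartite graph is encoded by a height function, so a dimer model is a model of random surfaces. Kenyon \cite{Ken01} proved that the height fluctuations of domino tilings of Temperleyan domains converge to the Gaussian free field (GFF). Kenyon and Okounkov \cite{KO07} predicted that in general the limit is the GFF in a suitable complex coordinate on the liquid region. This has been confirmed for many families of tilings; see \cite{BF14,Pet15,BG18,Dui18,BL21} and the recent work \cite{Hua26}.

In this paper we consider the rail-yard graphs of \cite{bbccr}. Such a graph consists of columns $i\in[l..r]:=[l,r]\cap\ZZ$, each with a letter $a_i\in\{L,R\}$, a sign $b_i\in\{+,-\}$ and a weight $x_i>0$. Skew plane partitions, the Aztec diamond and steep tilings are special cases. The partition function of pure dimer coverings is finite exactly when
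\begin{equation}\label{adm}
x_ix_j<1\quad\text{whenever } i<j,\ a_i=a_j,\ b_i=+,\ b_j=-.
\end{equation}
We always assume \eqref{adm}. We write $h$ for the height function and $\widehat h=h-\EE h$. We write $\Xi$ for the GFF on the upper half plane $\HH$ with zero boundary condition.

Li and Vuleti\'c \cite[Theorem 7.7]{LV} proved that Laplace transforms of $\widehat h$ along vertical lines converge to those of a pullback of $\Xi$. They assume that the graph is piecewise periodic and has periodic $q$-volume weights. They also impose separation and alternation conditions (Assumptions 6.2(2)(3) and 7.4 there). These keep the products in \eqref{adm} away from $1$, and keep unequal periodic weights of the same letter far apart.

Two other results are close to ours. When all letters are $L$, Ahn \cite{Ahn20} treated piecewise periodic models with finitely many singular columns, that is, columns across which a product in \eqref{adm} tends to $1$. His method does not reach a continuum of singular columns. For the Aztec diamond, Zografos \cite{Zog25}, following \cite{BPZ25}, proved a quenched theorem for a class of random weights.

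Pyramid partitions give a first example of what we prove. Give a pyramid partition the weight $e^{-\epsilon n}$, where $n$ is the number of bricks removed. Then $\widehat h(\chi/\epsilon,\kappa/\epsilon)$ converges on the region $|\sinh(\chi/2)\sinh\kappa|<1$ to the pullback of $\frac2{\sqrt\pi}\Xi$ by
\begin{equation}\label{pyr}
\mathbf w_+(\chi,\kappa)=\exp\Bigl(-\frac\chi2+\ii\arccos\bigl(\cosh\tfrac\chi2\,\tanh\kappa\bigr)\Bigr).
\end{equation}

Our main theorem needs neither periodicity nor a limit regime. Let $\sigma_i=1$ if $a_i=L$ and $\sigma_i=-1$ if $a_i=R$. Put $p_i=\sigma_i/x_i$ if $b_i=+$, and $p_i=\sigma_ix_i$ if $b_i=-$. For $m\in[l..r+1]$ let
\begin{equation}\label{defY}
Y_m(z)=\sum_{i<m,\ b_i=+}\frac{\sigma_iz}{p_i-z}+\sum_{i\ge m,\ b_i=-}\frac{|p_i|}{z-p_i},
\end{equation}
and define $Y_s$ for real $s\in[l,r+1]$ by linear interpolation. For $\zeta\in\HH$, the function $s\mapsto\Im Y_s(\zeta)$ increases strictly from a nonpositive to a nonnegative value. Hence there is a unique real pair $P(\zeta)=(s(\zeta),y(\zeta))$ with $Y_{s(\zeta)}(\zeta)=y(\zeta)$. Define
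\[
\bh(\zeta)=\widehat h(P(\zeta)),\qquad \Lambda=\bigl|Y'_{s(\ii)}(\ii)\bigr|.
\]

\begin{theorem}\label{main}
For any sequence of weighted rail-yard graphs satisfying \eqref{adm}, the following are equivalent.
\begin{enumerate}
\item $\Lambda\to\infty$.
\item $\Var\int f\bh\,dA\to\frac4\pi\Var\Xi(f)$ for every $f\in C_0^\infty(\HH)$.
\end{enumerate}
When they hold, $\bh$ converges in distribution to $\frac2{\sqrt\pi}\Xi$ in $H^{-\alpha}_{\mathrm{loc}}(\HH)$ for every $\alpha>0$, and
\[
\Var\bh(\zeta)=\frac2{\pi^2}\log\Lambda+O(1)
\]
uniformly for $\zeta$ in compact subsets of $\HH$.
\end{theorem}

The range of $\alpha$ is optimal, since $\Xi$ is not a function. To state a limit in the original coordinates, we only need the columns to have a limiting distribution.

\begin{assumption}\label{ap}
As $\epsilon\to0$ we have $\epsilon l\to V$ and $\epsilon r\to V'>V$, and the measures $\epsilon\sum_i\delta_{(\epsilon i,b_i,p_i)}$ on $\RR\times\{+,-\}\times(\RR\setminus\{0\})$ converge, against bounded continuous functions, to a measure $\nu$.
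\end{assumption}

For $\chi\in[V,V']$ put
\[
\cY_\chi(z)=\int_{t<\chi,\ b=+}\frac{\mathrm{sgn}(p)z}{p-z}\,d\nu(t,b,p)+\int_{t>\chi,\ b=-}\frac{|p|}{z-p}\,d\nu(t,b,p).
\]
The limiting liquid region $\cL$ is the set of real pairs $(\chi,\kappa)$ for which $\cY_\chi-\kappa$ has an isolated zero in $\HH$. Its vertical sections are denoted by $\cL_\chi$.

\begin{theorem}\label{macro}
Suppose Assumption \ref{ap} holds and $\cL\ne\emptyset$.
\begin{enumerate}
\item For $(\chi,\kappa)\in\cL$ the zero $\mathbf w_+(\chi,\kappa)\in\HH$ is unique. The set $\cL$ is open, and $\mathbf w_+:\cL\to\HH$ is a homeomorphism.
\item The field $\widehat h(\chi/\epsilon,\kappa/\epsilon)$ converges in distribution to $\frac2{\sqrt\pi}\Xi\circ\mathbf w_+$ in $H^{-\alpha}_{\mathrm{loc}}(\cL)$ for every $\alpha>0$. Moreover,
\begin{equation}\label{line}
\int_{\RR}f(\kappa)\,\widehat h\Bigl(\frac\chi\epsilon,\frac\kappa\epsilon\Bigr)d\kappa\longrightarrow\frac2{\sqrt\pi}\int_{\cL_\chi}f(\kappa)\,\Xi(\mathbf w_+(\chi,\kappa))\,d\kappa
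\end{equation}
in distribution, jointly for finitely many pairs $(\chi,f)$ with $f$ continuous and compactly supported in $\cL_\chi$.
\item If the products in \eqref{adm} with $i<\lfloor\chi/\epsilon\rfloor\le j$ stay bounded away from $1$, then in \eqref{line} one may take any continuous $f$ on $\RR$ of at most exponential growth.
\end{enumerate}
\end{theorem}

Part (3) contains \cite[Theorem 7.7]{LV}, and part (2) allows any set of singular columns; see Section \ref{sect:ex}. Some hypothesis is needed in (3): a single product equal to $1-\epsilon$ adds an independent exponential variable to the limit for $f=1$. We do not treat regimes in which $\zeta$ tends to the real axis, such as the approach to the frozen boundary (compare \cite{DFZ26}).

The proofs in \cite{LV,Ahn20} use Macdonald difference operators. We use instead the correlation kernel of \cite{OR03}, together with Kenyon's moment method \cite{Ken01} as adapted to double contour integrals in \cite{BF14,Pet15}. Controlling complex critical points by counting real ones, and recovering a point from its critical point, are familiar ideas; see \cite{DM15,Ahn20,LV}. What is needed in addition is uniformity in the graph. Condition \eqref{adm} forces the zeros and poles of the integrand into four arcs of the real circle. The action then takes each value at most twice, and this controls the contours all the way to the real axis. The boundary condition of the GFF comes from an exact formula for the covariance along one column, so no analysis near the frozen boundary is required.

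The paper is organized as follows. Section \ref{sect:bk} recalls the model. Section \ref{sect:lr} describes the liquid region of a finite graph, and Section \ref{sect:ct} constructs the contours. Section \ref{sect:as} gives the asymptotics of the kernel, and Section \ref{sect:mh} those of the covariance along a column. Theorems \ref{main} and \ref{macro} are proved in Section \ref{sect:gff}. Section \ref{sect:ex} contains examples.

\section{Backgrounds}\label{sect:bk}

In this section, we fix notation and state the known results that we use.

\subsection{Pure dimer coverings and partitions}
The graph has vertex set $[2l-1..2r+1]\times(\ZZ+\frac12)$. The vertex $(2i,k)$ is joined to $(2i\pm1,k)$ by edges of weight $1$. It also has one diagonal edge, of weight $x_i$, which goes one step left or right according to $a_i$ and one step up or down according to $b_i$. A pure dimer covering is a matching with finitely many diagonal edges whose uncovered vertices are $(2l-1,k)$, $k<0$, and $(2r+1,k)$, $k>0$. Its probability is proportional to the product of its edge weights.

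By \cite{bbccr}, pure coverings correspond to sequences of partitions $\emptyset=\lambda^{(l)},\dots,\lambda^{(r+1)}=\emptyset$. Here $\lambda^{(i+1)}$ arises from $\lambda^{(i)}$ by adding ($b_i=+$) or removing ($b_i=-$) a horizontal ($a_i=L$) or vertical ($a_i=R$) strip, each box of which has weight $x_i$. The partition function is
\begin{equation}\label{pf}
\prod_{i<j,\ b_i=+,\ b_j=-}(1-p_j/p_i)^{-\sigma_i\sigma_j}.
\end{equation}

For integer $m$, we call $(m,k)$ a \emph{site} if $k\in\ZZ+\frac12$, and $(m,y)$ a \emph{face} if $y\in\ZZ$. Let $\eta(m,k)$ be the indicator that $k=\lambda_j^{(m)}-j+\frac12$ for some $j$. Put
\[
N(m,y)=\sum_{k>y}\eta(m,k),\qquad h(m,y)=2\sum_{k<y}(1-\eta(m,k))=2N(m,y)+2y.
\]
This is the height function of \cite{LV}. We extend $N$ and $h$ to real arguments by rounding both arguments down. Note that $N(m,y)-\max(-y,0)$ is the number of boxes of $\lambda^{(m)}$ with content $y$, which is at most $r-l+1$.

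\subsection{Correlations}
Let
\[
F_m(z)=\prod_{i<m,\ b_i=+}(1-z/p_i)^{-\sigma_i}\prod_{i\ge m,\ b_i=-}(1-p_i/z)^{\sigma_i},
\]
so that $zF_m'/F_m=Y_m$. By \cite{OR03}, the process $\eta$ is determinantal with kernel
\begin{equation}\label{ker}
K(m,k;m',k')=\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{F_m(z)}{F_{m'}(w)}\frac{w^{k'-1/2}}{z^{k+1/2}}\frac{dz\,dw}{z-w}.
\end{equation}
The contours are as in \cite[Section 2.5]{bbccr}. The $z$-contour encloses $0$ and the negative poles of $F_m$, but not its positive poles. The $w$-contour encloses $0$ and the positive zeros of $F_{m'}$, but not its negative zeros. The $z$-contour is the outer one if $m\le m'$, and the inner one otherwise. For small weights the contours can be taken to be circles about $0$. The general case follows by multiplying all weights by $t\in(0,1]$ and continuing analytically in $t$.

For sites $P_1,\dots,P_n$, the joint cumulant of the variables $\eta(P_j)$ is
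\begin{equation}\label{cum}
(-1)^{n-1}\sum_{\varpi}\prod_{j=1}^n\Bigl(K(P_j,P_{\varpi(j)})-\mathbf 1_{P_j=P_{\varpi(j)},\ j>\varpi(j)}\Bigr),
\end{equation}
where $\varpi$ runs over the $n$-cycles. Repeated sites are allowed. Indeed $\EE\prod\eta(P_j)$ is the determinant with these entries, as one sees by subtracting the rows of equal sites.

The sequences of partitions form a distributive lattice under union and intersection of diagrams, and the weight has the form $\prod_mq_m^{|\lambda^{(m)}|}$. Apply the FKG inequality \cite{FKG} to the sequences contained in a large square, and let the square grow. We obtain
\begin{equation}\label{fkg}
\Cov(N(P),N(P'))\ge0\quad\text{for all faces }P,P'.
\end{equation}
In particular $|f|\le g$ implies $\Var\int fh\le\Var\int gh$.

\subsection{Gaussian free field and conventions}
Let $G(z,w)=-\frac1{2\pi}\log\bigl|\frac{z-w}{z-\ol w}\bigr|$. Put $\cE(\mu,\mu')=\iint G\,d\mu\,d\mu'$ and $\cE(\mu)=\cE(\mu,\mu)$. The field $\Xi$ is the centered Gaussian field with covariance $\cE$.

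We write $\dist$ for the distance in the hyperbolic metric $|dz|/\Im z$. Then
\begin{equation}\label{hyp}
G(z,w)=-\frac1{2\pi}\log\tanh\frac{\dist(z,w)}2,\qquad \frac{\sqrt{\Im z\,\Im w}}{|z-w|}=\frac1{2\sinh(\dist(z,w)/2)}.
\end{equation}
Throughout, $\cK\ni\ii$ is a compact subset of $\HH$, which we enlarge when convenient. The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\cK$ and on the order of the cumulant considered. \emph{They do not depend on the graph.}

If $D$ is a real constant, or if one of $\pm D$ maps $\HH$ holomorphically into itself, then the Schwarz--Pick lemma gives
\begin{equation}\label{pick}
|D(z)|\asymp|D(z')|,\qquad|D'(z)|\le C|D(z)|\qquad(z,z'\in\cK).
\end{equation}

\section{Liquid Region}\label{sect:lr}

In this section, we show that $\zeta\mapsto P(\zeta)$ is injective, and that $\Lambda^{-1}$ is the mesh size in the coordinate $\zeta$.

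If no sign $+$ precedes a sign $-$, then there is only one covering and $\Lambda=0$. We exclude this case from now on, so that no $Y_s$ is constant.

\begin{lemma}\label{lfac}
Let $\zeta\in\HH$ and $(s,y)=P(\zeta)$. There are $t_-<0<t_+$ such that the poles of $Y_s$ coming from signs $-$ lie in $(t_-,t_+)$, and those coming from signs $+$ lie outside $[t_-,t_+]$. Moreover,
\begin{equation}\label{fac}
Y_s(z)-y=\frac{(z-\zeta)(z-\ol\zeta)}{(z-t_+)(z-t_-)}W(z),\qquad\text{where }W(\HH)\subset\HH.
\end{equation}
\end{lemma}

\begin{proof}
Among the columns contributing to $Y_s$, every $+$ precedes every $-$. So $t_\pm$ exist by \eqref{adm}. The residues of $Y_s$ are positive inside $(t_-,t_+)$ and negative outside. Hence the real rational function $W$ defined by \eqref{fac} is bounded at infinity, and its poles are real and simple with negative residues. Such a function maps $\HH$ into $\HH$.
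\end{proof}

Thus $\zeta$ is the only root of $Y_s=y$ in $\HH$, and it is simple. We call $P(\HH)$ the liquid region of the graph, and write $\zeta(P)$ for the inverse map. We say that $P$ lies \emph{over} $\cK$ if $\zeta(P)\in\cK$. On the whole strip $[l,r+1]\times\RR$ define
\[
T(s,y)=\Lambda^{-1}(Y_s(\ii)-y),\qquad\theta=\Im T.
\]
The map $T$ is injective, and $\theta$ is an increasing function of $s$ alone.

\begin{proposition}\label{pbil}
Let $P=(s,y)$ and $P'=(s',y')$ lie over $\cK$, with roots $\zeta$ and $\zeta'$. Put $D=(Y_s-y)-(Y_{s'}-y')$. For $z\in\cK$,
\begin{equation}\label{bil}
|Y_s(z)-y|\asymp\Lambda|z-\zeta|,\qquad|D(z)|\asymp\Lambda|\zeta-\zeta'|,\qquad|T(P)-T(P')|\asymp|\zeta-\zeta'|.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{fac} and \eqref{pick}, $|Y_s(z)-y|\asymp|Y_s'(\zeta)||z-\zeta|$. Since $Y_{m+1}-Y_m$ is $|p_m|/(p_m-z)$ plus a real constant, \eqref{pick} applies to $D$. Therefore
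\[
|Y_s'(\zeta)||\zeta-\zeta'|\asymp|D(\zeta')|\asymp|D(z)|\asymp|D(\zeta)|\asymp|Y_{s'}'(\zeta')||\zeta-\zeta'|.
\]
Taking $\zeta'=\ii$ gives $|Y_s'(\zeta)|\asymp\Lambda$, and the first two estimates follow. The third is the second at $z=\ii$.
\end{proof}

So $\zeta\mapsto T(P(\zeta))$ is bi-Lipschitz on compact sets, uniformly in the graph. By invariance of domain, if $P$ lies over $\cK$ and $|T(P')-T(P)|\le c$, then $P'$ lies over a slightly larger compact set. Since $|Y_{m+1}(\ii)-Y_m(\ii)|\le1$, rounding $P$ to a face changes $T$ by at most $2/\Lambda$. For large $\Lambda$ it therefore changes $\zeta(P)$ by $O(\Lambda^{-1})$.

In Sections \ref{sect:ct}--\ref{sect:mh} we assume that $\Lambda$ exceeds a large constant.

\section{Steepest Descent Contours}\label{sect:ct}

In this section, we construct contours through the critical point and estimate them up to the real axis.

Fix $P=(m,y)$ over $\cK$ with $m\in\ZZ$, and let $\zeta=\zeta(P)$. On $\HH$ define
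\[
S(z)=\int_\zeta^z(Y_m(v)-y)\frac{dv}v,\qquad\Psi_P(z)=\frac{F_m(z)z^{-y}}{|F_m(\zeta)\zeta^{-y}|}=e^{\ii\vartheta_P+S(z)},\qquad\xi(z)=\log\frac z\zeta,
\]
where $\vartheta_P$ is real. A singular point of $dS$ on $\RR\cup\{\infty\}$ is called a zero if its residue is positive, and a pole if its residue is negative. By Lemma \ref{lfac} the singular points form four groups, in this cyclic order:
\begin{align*}
L^-&:\ \text{zeros in }[0,t_+),& L^+&:\ \text{poles in }(t_+,\infty],\\
R^+&:\ \text{zeros in }[-\infty,t_-),& R^-&:\ \text{poles in }(t_-,0].
\end{align*}
The boundary values of $\Im S$ form a step function, which is monotone on each of these arcs.

\begin{lemma}\label{lval}
Suppose $\tau\ne0$ is not a boundary value of $\Im S$. Then each component of $\{\Im S=\tau\}$ joins a zero to a pole and is mapped bijectively onto $\RR+\ii\tau$. Each group receives at most one end of these components. Consequently $S$ takes every value at most twice, counted with multiplicity.
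\end{lemma}

\begin{proof}
The level set contains no critical point, so $\Re S$ is strictly monotone along each component. An end can accumulate only at a singular point where the step function jumps across $\tau$. Near such a point $S$ is, up to a constant, a multiple of the logarithm of a real local coordinate, so exactly one end arrives there. Each group contains at most one such point. Hence there are at most two components. The last assertion follows because holomorphic maps are open.
\end{proof}

In particular $S/\xi^2$ has no zero in $\HH$. The next lemma determines how it winds.

\begin{lemma}\label{lwind}
There is a branch $2\beta$ of $\arg(S/\xi^2)$ on $\HH$ such that $\beta(\zeta)\in(-\frac\pi4,\frac{3\pi}4)$ and the limits of $\beta$ at $0$ and $\infty$ lie in $[0,\frac\pi2]$.
\end{lemma}

\begin{proof}
The limits exist, since at $0$ and $\infty$ the function $S$ is either regular and nonzero or asymptotic to a real multiple of $\xi$. By \eqref{fac}, $dS=W\,d\Omega$, where
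\[
\Omega(z)=\int_\zeta^z\frac{(v-\zeta)(v-\ol\zeta)}{v(v-t_+)(v-t_-)}\,dv.
\]
The residues of $d\Omega$ are positive at $t_\pm$ and negative at $0$ and $\infty$. So the proof of Lemma \ref{lval} applies to $\Omega$, and $\Omega/\xi^2$ has no zero. Its value at $\zeta$ is
\[
\ii\,\Im\zeta\cdot\frac{\zeta}{(\zeta-t_+)(\zeta-t_-)}.
\]
This has positive real part, because the last fraction has negative imaginary part.

Take the branch of $\arg(\Omega/\xi^2)$ lying in $(-\frac\pi2,\frac\pi2)$ at $\zeta$. Its limits at $0$ and $\infty$ belong to $2\pi\ZZ$ and depend continuously on $(\zeta,t_+,t_-)$. They vanish for the parameters $(\ii,1,-1)$, since then $\Omega/\xi^2>0$ on the imaginary axis. Hence they always vanish.

Two curves along which $\Omega$ is real and increasing leave $\zeta$. As $\Omega'$ has no other zero in $\HH\cup\RR$, they end at points where $\Re\Omega=+\infty$, and each such point receives at most one of them. So one ends at $0$ and the other at $\infty$. Along both, $S=\int W\,d\Omega$ gives $\arg(S/\Omega)\in(0,\pi)$. Adding the two arguments proves the lemma.
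\end{proof}

Define a holomorphic function $u$ on $\HH$ by
\[
S=\tfrac12\Lambda u^2,\qquad\arg(u/\xi)=\beta.
\]
By \eqref{bil}, for a small constant $\delta$ the function $u$ maps a neighborhood $U$ of $\zeta$ conformally onto $\{|u|<3\delta\}$, and this map and its inverse have bounded derivatives. By Lemma \ref{lval}, $|u|\ge3\delta$ outside $U$. In particular,
\begin{equation}\label{low}
|S(z)|\ge c\Lambda\min(1,|z-\zeta|^2)\qquad(z\in\HH).
\end{equation}

Now let $P$ be a site or a face. The boundary values of $\Im S$ lie in a coset of $\frac\pi2\ZZ$. Choose $\tau\in[\frac\pi2,\pi]$ at distance $\frac\pi4$ from this coset. The set $\{\Im S=\tau,\ |\Re S|\ge\Lambda\delta^2/2\}$ consists of four curves, which we call \emph{tails}. They start within $O(\Lambda^{-1})$ of $u=\pm\delta,\pm\ii\delta$.

Joining opposite tails by segments in the $u$-plane gives two paths crossing at $\zeta$. The descent path $\gamma_\downarrow$ is oriented from $u=-\ii\delta$ to $u=\ii\delta$. The ascent path $\gamma_\uparrow$ is oriented from $u=\delta$ to $u=-\delta$. They cut $\HH$ into regions $Q_1,\dots,Q_4$, numbered like the quadrants of the $u$-plane.

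\begin{lemma}\label{ltail}
\begin{enumerate}
\item The path $\gamma_\downarrow$ runs from $L^-$ to $R^+$, and $\gamma_\uparrow$ runs from $L^+$ to $R^-$.
\item On the tails $|dz|/\Im z\le2|dS|$. If $z_0$ lies on a tail and $\dist(z,z_0)\le c$, then $|S(z)-S(z_0)|\le|S(z_0)|/10$.
\item On the tails $|\xi|\le C|S|/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lval} the four tails end in four different groups. So the region between the tails ending in $L^+$ and $R^+$ is $Q_1$ or $Q_3$, and its closure contains $\infty$. The two paths cover their image under $S$ twice, so they are its full preimage. Hence $u(Q_j)$ lies in the $j$th quadrant, up to an angle $O(\Lambda^{-1})$. Since $\arg\xi\to0$ at $\infty$, Lemma \ref{lwind} excludes $Q_3$.

(2) By Lemma \ref{lval}, $S$ has two holomorphic inverse branches on the strip $|\Im S-\tau|<\frac\pi4$. The Schwarz--Pick lemma gives the first bound. On a hyperbolic disc of fixed radius about $z_0$, the function $\log S$ is holomorphic. Its image contains no disc of radius greater than $2\pi$, since otherwise $S$ would take some value three times. Bloch's theorem gives $\Im z\,|S'/S|\le C$ on a smaller disc, and the second bound follows.

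(3) Let $y'=y\pm c_1\Lambda$ with $c_1$ small. The function attached to $(m,y')$ is
\[
\widetilde S=S\mp c_1\Lambda\xi+O(c_1^2\Lambda).
\]
On the tails of $S$ we have $|\Im\widetilde S|\le\pi+Cc_1\Lambda$, while \eqref{low} gives $|\widetilde S|\ge c\Lambda$ with $c$ independent of $c_1$. So $\Re\widetilde S$ does not vanish on a tail. It has the sign of $\Re S$ at the starting point, and hence along the whole tail. Using both choices of $y'$, we get $c_1\Lambda|\Re\xi|\le|\Re S|+Cc_1^2\Lambda\le2|S|$. Finally $|\Im\xi|\le\pi\le C|S|/\Lambda$.
\end{proof}

\section{Asymptotics}\label{sect:as}

In this section, we estimate the kernel and deduce the joint cumulants of vertical height increments.

For sites $P=(m,k)$ and $P'=(m',k')$ in the liquid region, define real rational functions $f(z)=\Psi_P(z)/\sqrt z$ and $g(w)=1/(\sqrt w\,\Psi_{P'}(w))$. The kernel
\[
\widetilde K(P,P')=\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{f(z)g(w)}{z-w}\,dz\,dw
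\]
is a diagonal conjugate of $K$, so it may replace $K$ in \eqref{cum}.

Let $v$ be the unit vector with $v^2S''(\zeta)<0$ that points along $\gamma_\downarrow$, up to an angle $O(\Lambda^{-1})$. Put
\[
A_P=\frac{e^{\ii\vartheta_P}v}{\ii\sqrt{2\pi\zeta|S''(\zeta)|}},\qquad B_P=\frac{e^{-\ii\vartheta_P}v}{\sqrt{2\pi\zeta|S''(\zeta)|}}.
\]
Since $\zeta S''(\zeta)=Y_m'(\zeta)=(\partial\zeta/\partial k)^{-1}$, we have
\begin{equation}\label{AB}
A_PB_P=-\frac1{2\pi\ii}\frac{\partial\zeta}{\partial k},\qquad A_P\ol{B_P}=\frac{e^{2\ii\vartheta_P}}{2\pi\ii|Y_m'(\zeta)|},\qquad\frac{\partial\vartheta_P}{\partial k}=-\arg\zeta.
\end{equation}

\begin{proposition}\label{pker}
Let $P,P'$ be sites over $\cK$ with roots $\zeta,\zeta'$, and let $\rho=|\zeta-\zeta'|$. Then
\begin{equation}\label{crude}
|\widetilde K(P,P')|\le\frac C{1+\Lambda\rho}.
\end{equation}
If $\rho\ge\Lambda^{-1/3}$, then
\begin{equation}\label{fine}
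\widetilde K(P,P')=2\Re\Bigl[\frac{A_PB_{P'}}{\zeta-\zeta'}+\frac{A_P\ol{B_{P'}}}{\zeta-\ol{\zeta'}}\Bigr]+O(\Lambda^{-3/2}\rho^{-2}).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $m\le m'$. Let $\gamma$ be the descent path of $P$ and $\gamma'$ the ascent path of $P'$. We have no control on how often they cross, so we replace $\gamma'$ by a cutoff function.

Let $\varrho(w)=\min(1,\Lambda^{-1/2}+\dist(w,\zeta'))$. Consider the indicator of the side of $\gamma'$ adjacent to $L^-$, and let $\phi(w)$ be its average over the hyperbolic disc of radius $c\varrho(w)$ about $w$. Extend $\phi$ by $\phi(\ol w)=\phi(w)$. It is constant near every point of $\RR\cup\{\infty\}$ except the ends of $\gamma'$. We have $\Im w\,|\nabla\phi|\le C/\varrho$, and $\nabla\phi$ is supported within distance $c\varrho$ of $\gamma'$. By Lemma \ref{ltail}(2),
\begin{equation}\label{tube}
\frac{\Im w\,|\nabla\phi(w)|}{|\Psi_{P'}(w)|}\le C\sqrt\Lambda\,e^{-c\Lambda\dist(w,\zeta')^2}+\omega(w)\qquad(w\in\HH),
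\end{equation}
where both $\sup\omega$ and the integral of $\omega$ against hyperbolic area are $O(e^{-c\Lambda})$.

\emph{Step 1: an exact formula.} Let $E$ be the sum of the principal parts of $g$ at its poles in $[0,\infty)$. The $w$-integral, divided by $2\pi\ii$, equals $E(z)$. The positive poles of $E$ are cancelled by zeros of $f$. Let $I_+$ be the set of positive numbers smaller than all positive poles of $F_m$, and $I_-$ the set of negative numbers smaller than all its negative poles. Then $\widetilde K=\frac1\pi\Im\int fE\,dz$ along any path in $\HH$ from $I_+$ to $I_-$.

Put $R=\Psi_P/\Psi_{P'}=zfg$. Apart from $0$ and $\infty$, its zeros are positive and its poles are negative. Define
\[
\widetilde E=E-\phi g,\qquad\cI(z)=\frac1\pi\Im\int_1^zR(v)\frac{dv}v.
\]
Then $\frac1\pi\Im(f\widetilde E\,dz)-\cI\,d\phi=\frac1\pi\Im(fE\,dz)-d(\phi\cI)$ is an exact form on $\HH$. We have $\cI=0$ on $I_+$. We have $\phi=0$ near $I_-$, because $\gamma'$ ends at $0$ or at a negative pole of $F_{m'}$, and such a pole is also a pole of $F_m$. So a primitive of the form is constant on $I_+$ and on $I_-$, and the two constants differ by $\widetilde K$.

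The path $\gamma$ runs from $I_+\cup\{0\}$ to $I_-\cup\{\infty\}$. The primitive is continuous at its ends even when they are $0$ or $\infty$:
\begin{itemize}
\item If $\gamma$ starts at $0$, then $f$ is regular there. Either $g$ is regular at $0$ too, or $\phi=1$ near $0$ and $\widetilde E$ is regular there.
\item If $\gamma$ ends at $\infty$, then $fE=O(z^{-2})$. Either $fg=O(z^{-2})$ too, or $\phi=0$ near $\infty$.
\end{itemize}
Therefore
\begin{equation}\label{exact}
\widetilde K=\frac1\pi\Im\int_\gamma f\widetilde E\,dz-\int_\gamma\cI\,d\phi.
\end{equation}

\emph{Step 2: the second integral.} By the location of the zeros and poles of $R$, the function $|R(te^{\ii\varphi})|$ is nondecreasing in $\varphi\in(0,\pi)$. Integrating along a circular arc gives $|\cI|\le|R|$ on $\HH$.

Moreover $zR'/R$ is the function $D$ of Proposition \ref{pbil}. By \eqref{bil} and \eqref{pick}, each point of $U$ is the start of a segment of fixed length along which $|R|$ decays at exponential rate $c\Lambda\rho$. Following this segment and then a circular arc gives $|\cI|\le C|R|/(1+\Lambda\rho)$ on $U$. With \eqref{tube} and Lemma \ref{ltail}(2), we obtain
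\begin{equation}\label{second}
\int_\gamma|\cI||d\phi|\le\frac{Ce^{-c\Lambda\rho^2}}{1+\Lambda\rho}+Ce^{-c\Lambda}.
\end{equation}

\emph{Step 3: the first integral.} The function $\widetilde E$ is bounded and vanishes at $\infty$. The Cauchy--Pompeiu formula gives
\begin{equation}\label{cp}
\widetilde E(z)=-\frac1\pi\int_\CC\frac{g(w)\,\ol\partial\phi(w)}{z-w}\,dA(w).
\end{equation}
By \eqref{tube}, \eqref{hyp} and $|w|\ge\Im w$,
\[
\sqrt{\Im z}\,|\widetilde E(z)|\le\frac C{1+\sqrt\Lambda\dist(z,\zeta')}+Ce^{-c\Lambda}.
\]
Integrating against $|\Psi_P(z)||dz|/\Im z$ shows that the first term of \eqref{exact} is $O(1/(\sqrt\Lambda+\Lambda\rho))$. This proves \eqref{crude}.

Now let $\rho\ge\Lambda^{-1/3}$. Then \eqref{second} is smaller than any power of $\Lambda$. So are the parts of \eqref{exact} and \eqref{cp} where $z$ is farther than $\Lambda^{-2/5}$ from $\zeta$, or $w$ is farther than $\Lambda^{-2/5}$ from $\{\zeta',\ol{\zeta'}\}$. In the rest we replace $1/(z-w)$ by its value at the critical points, with error $O(\Lambda^{-3/2}\rho^{-2})$.

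By Stokes' theorem, the integral $-\frac1\pi\int g\,\ol\partial\phi\,dA$ near $\zeta'$ equals $\frac1{2\pi\ii}\int g\,dw$ along the nearby part of $\gamma'$, up to a negligible boundary term. By Laplace's method this is $B_{P'}+O(\Lambda^{-1})$. The contribution of $\ol{\zeta'}$ is its conjugate. Likewise $\frac1{2\pi\ii}\int f\,dz$ near $\zeta$ is $A_P+O(\Lambda^{-1})$. This proves \eqref{fine}.

If $m>m'$, the $w$-integral gives $E-g=\widetilde E+(\phi-1)g$, whose negative poles are cancelled by $f$. Now $R$ has negative zeros and positive poles, and $\phi=1$ near $I_+$. The same proof applies with $\phi-1$ in place of $\phi$ and with base point $-1$ in $\cI$.
\end{proof}

A \emph{run} is a segment $\{m\}\times[y,y']$ lying over $\cK$ whose ends are faces. Its \emph{increment} is $N(m,y)-N(m,y')$, which is the sum of $\eta$ over its sites. By \eqref{bil} a run has $O(\Lambda)$ sites. We abbreviate $G(\zeta(P),\zeta(P'))$ to $G(P,P')$.

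\begin{lemma}\label{linc}
Consider $n\ge2$ runs, with lower ends $P_j$ and upper ends $P_j'$. Suppose their images in $\HH$ are at mutual distance at least $\rho\ge\Lambda^{-1/3}$. Up to an error $O(\Lambda^{-1/2}\rho^{-n-1})$, the joint cumulant of their increments is $0$ if $n\ge3$, and is
\[
\tfrac1\pi\bigl[G(P_1,P_2)-G(P_1',P_2)-G(P_1,P_2')+G(P_1',P_2')\bigr]\qquad\text{if }n=2.
\]
\end{lemma}

\begin{proof}
Insert \eqref{fine} into \eqref{cum} and sum over the sites. The errors in \eqref{fine} contribute $O(\Lambda^{-1/2}\rho^{-n-1})$. In each remaining term, every site carries $AB$, $A\ol B$ or one of their conjugates.

By \eqref{AB}, the derivative $\partial_k\vartheta$ stays in a compact subset of $(-\pi,0)$ and has bounded variation along a run. So the partial sums of $e^{2\ii\vartheta}$ are bounded. Summation by parts shows that the terms containing $A\ol B$ or $\ol AB$ contribute $O(\Lambda^{-1}\rho^{-n-1})$.

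The other terms are Riemann sums. With the same error they give
\[
\frac{-1}{(2\pi\ii)^n}\int\!\cdots\!\int\sum_\varpi\prod_{j=1}^n\frac{dz_j}{z_j-z_{\varpi(j)}}.
\]
Here $z_j$ runs from $\zeta(P_j)$ to $\zeta(P_j')$ along the image of the $j$th run, and backwards along its reflection. For $n\ge3$ the sum over $n$-cycles vanishes identically: when one index is inserted in all positions of a cycle on the others, the terms telescope. For $n=2$ direct integration gives the stated value.
\end{proof}

\section{Moments of the Height Function on a Column}\label{sect:mh}

In this section, we compute the covariance of two heights on the same column. Increments do not detect the boundary condition of the limiting field, and this computation supplies it.

\begin{proposition}\label{pcol}
For a face $P$ over $\cK$,
\[
\Var N(P)=\frac1{2\pi^2}\log\Lambda+O(1).
\]
If $P_1,P_2$ are the ends of a run and $\rho=|\zeta(P_1)-\zeta(P_2)|\ge\Lambda^{-1/3}$, then
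\[
\Cov(N(P_1),N(P_2))=\frac1\pi G(P_1,P_2)+O(\Lambda^{-1/6}).
\]
\end{proposition}

\begin{proof}
Write $P_j=(m,y_j)$, $\zeta_j=\zeta(P_j)$ and $\Psi_j=\Psi_{P_j}$. Let $d=y_1-y_2\ge0$, so that $d\asymp\Lambda\rho$; the variance is the case $d=0$. The ratio $R=\Psi_1/\Psi_2$ is a positive multiple of $z^{-d}$. In Steps 1--5 we assume $d\le c_0\Lambda$, where $c_0$ is a constant much smaller than $\delta$.

\emph{Step 1: an exact formula.} We claim that
\begin{equation}\label{four}
\Cov(N(P_1),N(P_2))=\frac{-1}{(2\pi\ii)^4}\oint\!\!\oint\!\!\oint\!\!\oint\frac{\Psi_1(z_1)\Psi_2(z_2)}{\Psi_1(w_1)\Psi_2(w_2)}\frac{dz_1\,dz_2\,dw_1\,dw_2}{\prod_{j,k}(z_j-w_k)}.
\end{equation}
The contours are close to the circle with diameter $[t_-,t_+]$. They may be nested, from the outside in, in any of the orders
\begin{equation}\label{orders}
(w_2,z_1,z_2,w_1),\qquad(w_2,z_2,z_1,w_1),\qquad(w_1,z_1,z_2,w_2).
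\end{equation}

As for \eqref{ker}, it suffices to treat small weights and concentric circles. Counting particles above $y_1$ and holes below $y_2$, the covariance is
\[
\sum_{k>y_1}\ \sum_{k'<y_2}K(m,k;m,k')K(m,k';m,k).
\]
Since $k\ne k'$, the order of the two contours in each kernel is irrelevant. Summing the geometric series gives \eqref{four} whenever $|w_1|<|z_1|$ and $|z_2|<|w_2|$. This covers the first two orders. The third arises from $(z_1,w_1,w_2,z_2)$ by exchanging the two outer contours and then the two inner ones. The first residue is regular outside its contour, including at $\infty$, and the second is regular inside. So both integrate to zero.

\emph{Step 2: new contours.} Take $\zeta,S,\xi,\beta,u$ and the tails from Section \ref{sect:ct} for $P=P_2$. The point $\zeta_1$ is the critical point of $\frac12\Lambda u^2-d\cdot\xi$. Hence for $d>0$,
\[
\arg u(\zeta_1)=-\beta(\zeta)+O(c_0).
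\]
Put $\alpha_1+\ii\alpha_1'=u(\zeta_1)+\Lambda^{-1/2}(\pm1\pm\ii)$, with signs chosen to move away from both axes; for $d=0$ take the signs in $1-\ii$. Put $\alpha_2=\alpha_2'=0$. By Lemma \ref{lwind}, the case $\alpha_1<0<\alpha_1'$ does not occur.

The new $z_j$-path consists of the two tails of $\gamma_\downarrow$ and a \emph{middle part}. The middle part is the segment $\Re u=\alpha_j$, $|\Im u|\le\delta/2$, joined to the tails by two further segments. The $w_k$-path is built in the same way from $\gamma_\uparrow$ and the line $\Im u=\alpha_k'$. We close all four paths by reflection.

The $z_j$-path crosses the $w_k$-path once in $\HH$, at the point $v_{jk}$ where $u=\alpha_j+\ii\alpha_k'$. These four points are the corners of a rectangle whose sides are at least $\Lambda^{-1/2}$. The $z_1$-path is outside the $z_2$-path if $\alpha_1>0$, and the $w_1$-path is outside the $w_2$-path if $\alpha_1'>0$. So one of the orders \eqref{orders} nests both pairs in the same way as the new paths. We start from that order.

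On $U$ we have $\log(\Psi_j/\Psi_j(\zeta_j))=\frac12\Lambda(u-u(\zeta_j))^2(1+O(c_0))$. Hence on the middle parts
\begin{equation}\label{gauss}
|\Psi_j(z_j)|\le Ce^{-c\Lambda|z_j-\zeta_j|^2},\qquad|\Psi_k(w_k)|^{-1}\le Ce^{-c\Lambda|w_k-\zeta_k|^2}.
\end{equation}
On the tails, Lemma \ref{ltail}(3) gives
\begin{equation}\label{common}
e^{-|S|/10}\le|R|\le e^{|S|/10}.
\end{equation}
In particular, both $\Psi_j$ vanish at the ends of $\gamma_\downarrow$, and both $1/\Psi_k$ vanish at the ends of $\gamma_\uparrow$. By Lemma \ref{ltail}(2), the $z$-tails are at hyperbolic distance at least $c$ from the $w$-paths, and the $w$-tails are at distance at least $c$ from the $z$-paths.

\emph{Step 3: residues.} At the corner $v_{jk}$, consider the region cut out by the four paths that lies opposite to the rectangle. Outside $\{|u|\le1.1\delta\}$ it coincides with one of $Q_1,\dots,Q_4$. Let $\ell_{jk}$ be a symmetric path from $\ol{v_{jk}}$ to $v_{jk}$ whose upper half lies in this region. We let the upper half leave $v_{jk}$ along a diagonal of the $u$-plane until $|u|=2\delta$, and stay in $\{|u|\ge2\delta\}$ afterwards.

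The region of $v_{12}$ is not $Q_3$, and that of $v_{21}$ is not $Q_1$. So $\Psi_j/\Psi_k$ has no pole on the open real arc bounding the region of $v_{jk}$. With $j'=3-j$ and $k'=3-k$, define
\[
J_{jk}(w)=\int_{\ell_{jk}}\frac{\Psi_j(x)}{\Psi_k(x)}\frac{dx}{x-w},\qquad I_{jk}=\frac1{(2\pi\ii)^3}\iint\frac{\Psi_{j'}(z)}{\Psi_{k'}(w)}\frac{J_{jk}(z)-J_{jk}(w)}{(z-w)^2}\,dz\,dw,
\]
where $z$ and $w$ run over the new $z_{j'}$- and $w_{k'}$-contours. Let $I_0$ be the right side of \eqref{four} taken over the new contours. We claim that the covariance equals
\begin{equation}\label{seven}
I_0+\sum_{j,k}\pm I_{jk}+\frac1{(2\pi\ii)^2}\int_{\ell_{11}}\!\int_{\ell_{22}}\frac{dx\,dx'}{(x-x')^2}+\frac1{(2\pi\ii)^2}\int_{\ell_{12}}\!\int_{\ell_{21}}\frac{R(x)}{R(x')}\frac{dx\,dx'}{(x-x')^2},
\end{equation}
with $x\in\ell_{12}$ and $x'\in\ell_{21}$ in the last term.

To see this, perturb the tails so that the two $z$-contours are disjoint, the two $w$-contours are disjoint, and all four separate $0$ from $\infty$. Perform the $w$-integrals in \eqref{four}. The result is rational in $z_1,z_2$, and its poles at the zeros of $F_m$ are cancelled by $\Psi_1(z_1)\Psi_2(z_2)$. So the $z$-contours can be moved to their new positions.

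Next move the $w$-contours. The outer one leaves a residue at $w=z_j$ when $z_j$ is outside its new position. The inner one leaves a residue at $w=z_j$ when $z_j$ is inside its new position. No $z_j$ does both, so we get one term without residues, four with one residue, and two with two residues. Each residue is integrated along an arc of a $z$-contour joining $\ol{v_{jk}}$ to $v_{jk}$, and this arc can be moved to $\ell_{jk}$. After that all integrands are regular near the tails and their ends, so the perturbation can be undone. This proves \eqref{seven}.

The first double integral in \eqref{seven}, with its prefactor, is $\frac1\pi G(v_{11},v_{22})$. If $d=0$, the second is $\frac1\pi G(v_{12},v_{21})$, and together they give $\frac1{2\pi^2}\log\Lambda+O(1)$. If $\rho\ge\Lambda^{-1/3}$, the first is $\frac1\pi G(\zeta_1,\zeta_2)+O(\Lambda^{-1/6})$. It remains to bound the other terms.

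\emph{Step 4: the paths $\ell_{12}$ and $\ell_{21}$.} Let $\rho\ge\Lambda^{-1/3}$. By \eqref{gauss}, $|R(v_{12})|$ and $|R(v_{21})|^{-1}$ are at most $Ce^{-c\Lambda\rho^2}$. Let $\ell_{12}^*$ be the symmetric path that follows the same diagonal as $\ell_{12}$ and then goes radially to $\infty$. Define $\ell_{21}^*$ likewise, going radially to $0$.

The diagonal at $v_{12}$ has a direction $\varphi\in\{-\frac\pi4,\frac\pi4,\frac{3\pi}4\}$ with $|\varphi-\beta(\zeta)|<\frac\pi3$. The direction of increasing $|z|$ in the $u$-plane is $\beta(\zeta)+O(\delta)$. So, moving away from the corners, $|z|$ increases along $\ell_{12}^*$ and decreases along $\ell_{21}^*$. Therefore $|R|$ on $\ell_{12}^*$ and $|R|^{-1}$ on $\ell_{21}^*$ are at most $Ce^{-c\Lambda\rho^2}$.

We must check that the starred paths lie in the correct homotopy classes. On $\HH\setminus\ol{Q_3}$ take $\arg u\in(-\frac{3\pi}4,\frac{5\pi}4)$. Then $\arg u-\beta$ is a continuous branch of $\arg\xi$. It is the principal branch at the end of the diagonal of $\ell_{12}$. By Lemma \ref{lwind} it tends to $0$ at $\infty$, so it is also principal on the real boundary of this domain. The cut of the principal branch is the segment $[0,\zeta]$. Hence the rest of $\ell_{12}$ can be deformed into the radial ray without entering $\{|u|\le\delta\}$, while its real point slides to $\infty$ without meeting $0$. The same argument, with $-u,-\xi$ and with $0$ and $\infty$ exchanged, applies to $\ell_{21}$.

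Let $J_{12}^*$ and $J_{21}^*$ be defined with the starred paths. We have shown that $J_{12}=J_{12}^*$ near $v_{21}$, and hence on the middle parts of the two paths through $v_{21}$. Likewise $J_{21}=J_{21}^*$ on the middle parts through $v_{12}$. So both functions are $O(\Lambda e^{-c\Lambda\rho^2})$ there.

With $R_{jk}=\Psi_j/\Psi_k$, integration by parts gives
\begin{equation}\label{ode}
\Bigl(\frac{J_{jk}}{R_{jk}}\Bigr)'(w)=-\frac1{wR_{jk}(w)}\Bigl[\frac{xR_{jk}(x)}{x-w}\Bigr]_{x=\ol{v_{jk}}}^{x=v_{jk}}.
\end{equation}
Thus $J_{12}$ continues analytically along every path avoiding $0,\infty,v_{12},\ol{v_{12}}$. The last double integral in \eqref{seven} is $\int_{\ell_{21}}J_{12}'/R$. The homotopy for $\ell_{21}$ turns it into $\int_{\ell_{21}^*}(J_{12}^*)'/R$, which is $O(\Lambda e^{-c\Lambda\rho^2})$.

\emph{Step 5: the terms $I_{jk}$ and $I_0$.} If $R_{jk}\equiv1$, then $J_{jk}$ is a branch of $\log\frac{w-v_{jk}}{w-\ol{v_{jk}}}$. We may subtract a constant from it so that it is $O(\log\Lambda)$ on the middle parts through $v_{j'k'}$ and on their reflections.

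In all cases, integrate \eqref{ode} along the tails, using \eqref{common} and $|dw/w|\le2|dS|$. This gives $|J_{jk}|\le C\Lambda e^{|S|/4}$ on the tails. By \eqref{hyp}, \eqref{common} and Lemma \ref{ltail}(2), the part of $I_{jk}$ in which a variable lies on a tail is $O(e^{-c\Lambda})$.

For the middle parts we use the following consequence of \eqref{gauss}:
\begin{equation}\label{pair}
\iint\Bigl|\frac{\Psi_j(z_j)}{\Psi_k(w_k)}\Bigr|\frac{|dz_j||dw_k|}{|z_j-w_k|}\le C\Lambda^{-1/2}.
\end{equation}
If $R_{jk}\not\equiv1$, the difference quotient of $J_{jk}$ is $O(\Lambda e^{-c\Lambda\rho^2})$ by Step 4, so $I_{jk}$ is negligible.

Now let $R_{jk}\equiv1$. The difference quotient is $O(\sqrt\Lambda)$, because the two paths stay at distance $c\Lambda^{-1/2}$ from $v_{jk}$. This gives $I_{jk}=O(1)$ when $d=0$. When $\rho\ge\Lambda^{-1/3}$ and $j=k$, we may restrict $z$ and $w$ to distance $\rho/4$ from $\{\zeta_{j'},\ol{\zeta_{j'}}\}$. The difference quotient is then $O(1/\rho)$, so $I_{jj}=O(\Lambda^{-1/2}/\rho)$.

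Write $I_0$ in hyperbolic arc length, so that its four denominators become the factors $|\Im z_j\,\Im w_k|^{1/2}/|z_j-w_k|$. Two such factors with a common variable cannot both exceed $C\sqrt\Lambda$. Hence their product is at most $C\Lambda$ times the product of two factors with disjoint variables. The tails again contribute $O(e^{-c\Lambda})$, and \eqref{pair} gives $I_0=O(1)$. If $\rho\ge\Lambda^{-1/3}$, we may restrict each variable to distance $\rho/4$ from its own critical points. Then $|z_1-w_2|$ and $|z_2-w_1|$ are at least $\rho/2$, so $I_0=O(\Lambda^{-1}\rho^{-2})$. This proves the proposition for $d\le c_0\Lambda$.

\emph{Step 6: longer runs.} Let $d>c_0\Lambda$ and $n=\lfloor c_0\Lambda/3\rfloor$. Let $e(y_1,y_2)$ denote the covariance minus $G/\pi$. Lemma \ref{linc}, applied to the runs $[y_2,y_2+n]$ and $[y_1-n,y_1]$, gives
\[
e(y_1,y_2)=e(y_1-n,y_2)+e(y_1,y_2+n)-e(y_1-n,y_2+n)+O(\Lambda^{-1/2}).
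\]
Since $d=O(\Lambda)$, boundedly many iterations reduce the claim to gaps between $n$ and $c_0\Lambda$.
\end{proof}

\section{Height Fluctuations and Gaussian Free Field}\label{sect:gff}

In this section, we prove a central limit theorem for a class of test measures and deduce Theorems \ref{main} and \ref{macro}.

\subsection{Test measures}
An \emph{area measure} is a signed measure $f\,dA$ on $\cK$ with $|f|\le1$. A \emph{column measure} is the image under $y\mapsto\zeta(m,y)$ of a measure $\Lambda^{-1}f(y)\,dy$ on a run, with $|f|\le1$. By \eqref{bil}, both give mass $O(t)$ to discs of radius $t$. In particular $G^2$ has bounded integral against any product of two such measures. We write $N(\mu)=\int N(P(\zeta))\,d\mu(\zeta)$.

\begin{theorem}\label{tclt}
Suppose $\Lambda\to\infty$. Let $\mu$ be a linear combination, with bounded coefficients, of boundedly many area and column measures, which may depend on the graph. Then
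\[
\Var N(\mu)=\tfrac1\pi\cE(\mu)+o(1),\qquad\EE e^{\ii(N(\mu)-\EE N(\mu))}=e^{-\cE(\mu)/2\pi}+o(1).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to increments.} Fix $M\ge1$. Terms $o(1)$ below may depend on $M$, but the constants in front of powers of $M$ do not.

Let $P=(m,y)$ be a face over $\cK$. As $y'$ increases from $y$ through a maximal liquid interval, $\zeta(m,y')$ leaves every compact subset of $\HH$; otherwise a limit point would be a root at the end of the interval. For $t\in[0,M]$, take the first $y'$ at which $\dist(\zeta(m,y'),\zeta(P))=t$, and let $P^t=(m,\lfloor y'\rfloor)$. Define
\[
N_1(P)=\frac1M\int_0^MN(P^t)\,dt,\qquad N_0(P)=N(P)-N_1(P).
\]
Thus $N_0(P)$ is an average of increments of runs over a compact set $\cK_M$.

For every $z\in\HH$ we have $\dist(\zeta(P^t),z)\ge|t-\dist(\zeta(P),z)|-O(\Lambda^{-1})$. Also $-\log\tanh(|t|/2)$ is integrable on $\RR$. Apply Proposition \ref{pcol}, using its variance bound for the pairs with $|t-t'|\le\Lambda^{-1/4}$. By \eqref{hyp} we obtain, uniformly in $P$,
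\begin{equation}\label{zero}
\Var N_1(P)\le C/M+o(1).
\end{equation}
In the same way, Lemma \ref{linc} gives
\begin{equation}\label{covD}
\Cov(N_0(P),N_0(P'))=\tfrac1\pi G(P,P')+O(1/M)+o(1)\quad\text{if }|\theta(P)-\theta(P')|\ge\Lambda^{-1/8}.
\end{equation}

\emph{Step 2: covariances.} If $\mu$ is a column measure, Proposition \ref{pcol} directly gives $\Var N(\mu)=\frac1\pi\cE(\mu)+o(1)$.

Now let $\mu$ be an area measure, and $\mu'$ an area or column measure. By \eqref{bil}, the pairs excluded in \eqref{covD} have $|\mu|\otimes|\mu'|$-measure $O(\Lambda^{-1/8})$. On them the covariance is $O(\log\Lambda)$. Hence
\[
\Cov(N_0(\mu),N_0(\mu'))=\tfrac1\pi\cE(\mu,\mu')+O(1/M)+o(1).
\]
By \eqref{zero}, replacing $N_0$ by $N$ costs $O(M^{-1/2})+o(1)$. Letting $M\to\infty$, we get
\[
\Cov(N(\mu),N(\mu'))=\tfrac1\pi\cE(\mu,\mu')+o(1).
\]

\emph{Step 3: higher cumulants.} Let $\mu$ be an area measure and $n\ge3$. Take $\zeta_1,\dots,\zeta_n\in\cK$ and put $\theta_j=\theta(P(\zeta_j))$. Consider the matrix in \eqref{cum} between the sites over $\cK_M$ on the columns of $\zeta_j$ and $\zeta_k$. By \eqref{crude} and \eqref{bil}, its squared Hilbert--Schmidt norm is at most $C_M/|\theta_j-\theta_k|$. So the joint cumulant of the variables $N_0(P(\zeta_j))$ is bounded by
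\[
C_{M,n}\sum_\varpi\prod_{j=1}^n|\theta_j-\theta_{\varpi(j)}|^{-1/2}.
\]
For $n\ge3$ this function is locally integrable on $\RR^n$. Moreover $\theta$ has a bounded density under $|\mu|$. When the $\theta_j$ are separated by a fixed amount, the cumulant tends to $0$ by Lemma \ref{linc}. Hence the $n$th cumulant of $N_0(\mu)$ tends to $0$. Together with Step 2 and \eqref{zero}, this proves the theorem for bounded multiples of area measures.

\emph{Step 4: column measures.} Let $\mu$ be a column measure, and let $\mu_t$ be its convolution with a radial mollifier of radius $t$. For fixed $t$ this is a bounded multiple of an area measure. The mean value property and the mass bound give $\cE(\mu-\mu_t)=O(t)$. By Step 2, $\Var N(\mu-\mu_t)=O(t)+o(1)$. Replace every column measure by its mollification, apply Step 3, and let $t\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Assume $\Lambda\to\infty$, and recall that $\widehat h=2(N-\EE N)$. Theorem \ref{tclt} gives (2) and identifies the limit. Proposition \ref{pcol} gives the pointwise variance.

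For tightness, let $\psi\in C_0^\infty(\HH)$ and $0<\alpha<1$. Split $N=N_0+N_1$ as above with $M=1$. By \eqref{zero}, the part of $\psi\bh$ coming from $N_1$ has bounded expected squared $L^2$-norm. For the part coming from $N_0$, the expected squared $H^{-\alpha}$-norm is at most
\[
C\iint_{(\operatorname{supp}\psi)^2}\bigl|\Cov\bigl(N_0(P(\zeta)),N_0(P(\zeta'))\bigr)\bigr|\,|\zeta-\zeta'|^{2\alpha-2}\,dA\,dA.
\]
The pairs covered by \eqref{covD} contribute $O(1)$. The others contribute $O(\Lambda^{-\alpha/8}\log\Lambda)$. Since $\alpha$ is arbitrary, Rellich's theorem gives tightness in every $H^{-\alpha}_{\mathrm{loc}}$.

Conversely, suppose that (2) holds and that $\Lambda$ is bounded along a subsequence. By (2), eventually $\Lambda>0$. The inverses $\Phi$ of the maps $\zeta\mapsto T(P(\zeta))$ are uniformly bi-Lipschitz on a fixed square $[-c,c]^2$, and $\Phi(0)=\ii$. We may assume that they converge uniformly.

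Along a horizontal segment of the square, $s$ is constant and $y$ varies by $2c\Lambda$. So $\bh\circ\Phi$ varies along it by at most a deterministic constant. Let $X_1$ and $X_2$ be the averages of $\bh\circ\Phi$ over $[-t,t]^2$ and over $[-c,c]\times[-t,t]$. Then $|X_1-X_2|\le C$ for all small $t$.

Both averages are integrals of $\bh$ against nonnegative densities. The first density is at least $ct^{-2}$ on the disc of radius $ct$ about $\ii$. The second is at most $C/t$, and is eventually supported within distance $Ct$ of a fixed bi-Lipschitz arc. Compare them, by \eqref{fkg}, with a fixed smooth minorant and a fixed smooth majorant. Then (2) gives
\[
\liminf\Var X_1\ge c\log(1/t),\qquad\limsup\Var X_2\le C.
\]
For small $t$ this is a contradiction.\qed

\subsection{Proof of Theorem \ref{macro}}
Here constants may also depend on the family of graphs.

(1) For $z$ in a compact set, the summands of \eqref{defY} are bounded continuous functions of $p$. The first marginal of $\nu$ is Lebesgue measure on $[V,V']$. Hence
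\begin{equation}\label{conv}
\epsilon Y_{s}\to\cY_\chi\quad\text{locally uniformly on $\HH$, whenever }\epsilon s\to\chi.
\end{equation}
The function $\chi\mapsto\Im\cY_\chi(\zeta)$ is continuous and strictly increasing, and has a unique zero $\chi(\zeta)$. Put $\kappa(\zeta)=\cY_{\chi(\zeta)}(\zeta)$. These functions are continuous, $\epsilon P(\zeta)\to(\chi(\zeta),\kappa(\zeta))$, and $\epsilon\Lambda$ tends to $\Lambda_0=|\cY'_{\chi(\ii)}(\ii)|$. Passing to the limit in \eqref{bil} gives
\[
|\cY_{\chi(\zeta)}(z)-\kappa(\zeta)|\asymp\Lambda_0|z-\zeta|\qquad(z,\zeta\in\cK).
\]
Since $\cL\ne\emptyset$, we have $\Lambda_0>0$. So each zero is unique and simple, and $\zeta\mapsto(\chi(\zeta),\kappa(\zeta))$ is a continuous bijection from $\HH$ onto $\cL$. Invariance of domain completes the proof.

(2) By Hurwitz's theorem, $\zeta(\lfloor\chi/\epsilon\rfloor,\kappa/\epsilon)\to\mathbf w_+(\chi,\kappa)$ locally uniformly on $\cL$. The left side of \eqref{line} is the integral of $\bh$ against a bounded combination of column measures. By the mass bound, the mutual energies of these measures converge. So Theorem \ref{tclt} gives \eqref{line}, jointly, with locally uniformly bounded variances.

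Let $\psi$ be smooth and supported in a closed rectangle contained in $\cL$, and put $X(\chi)=\int\psi\,\widehat h\,d\kappa$. Approximate $\int X(\chi)\,d\chi$ by sampling $n$ independent uniform values of $\chi$. The $L^2$-error is $O(n^{-1/2})$, uniformly in $\epsilon$, and the same holds for the limit field. Hence $\iint\psi\,\widehat h$ converges to the required limit.

For $0<\alpha<\frac12$, integrate the bounds of Proposition \ref{pcol} against $|\kappa-\kappa'|^{2\alpha-1}$. This bounds the expected squared $H^{-\alpha}(\RR)$-norm of $\psi\widehat h$ on each vertical line. Integrating over $\chi$ bounds the expected squared $H^{-\alpha}(\RR^2)$-norm. Tightness follows by a partition of unity.

(3) Let $m=\lfloor\chi/\epsilon\rfloor$, and write $X(f)$ for the left side of \eqref{line}. We show that the liquid region accounts for the whole variance of $X(1)=2\epsilon(|\lambda^{(m)}|-\EE|\lambda^{(m)}|)$, and then use \eqref{fkg}.

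Tilting the measure by $e^{t|\lambda^{(m)}|}$ multiplies $p_j/p_i$ in \eqref{pf} by $e^t$ for $i<m\le j$. Let $\nu_+$ and $\nu_-$ be the $p$-marginals of $\nu$ on the two sets in the definition of $\cY_\chi$. By hypothesis they are mutually singular, and $|pp'|/(p-p')^2$ is bounded on the pairs below. Hence
\begin{equation}\label{vol}
\tfrac14\Var X(1)=\epsilon^2\sum_{\substack{i<m\le j\\ b_i=+,\ b_j=-}}\frac{|p_ip_j|}{(p_i-p_j)^2}\longrightarrow\iint\frac{|pp'|}{(p-p')^2}\,d\nu_+(p)\,d\nu_-(p').
\end{equation}

Put $U_\pm(z)=\int\frac{|p|\Im z}{|z-p|^2}\,d\nu_\pm(p)$, so that $\Im\cY_\chi=U_+-U_-$. By mutual singularity, $\min(U_+,U_-)$ has no positive harmonic minorant. It is therefore the Green potential of $\mu=\frac12\Delta|\Im\cY_\chi|$. This measure is the image under $\mathbf w_+(\chi,\cdot)$ of $d\kappa$ on $\cL_\chi$.

For $\nu_+$-almost every $p$ we have $U_+(p+\ii t)/t\to\infty$ as $t\to0$, since $\liminf\nu_+([p-t,p+t])/t>0$. For such $p$,
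\[
\frac1\pi\int\frac{\Im z}{|z-p|^2}\,d\mu(z)=\lim_{t\to0}\frac1t\int G(p+\ii t,z)\,d\mu(z)=\int\frac{|p'|}{(p-p')^2}\,d\nu_-(p').
\]
The left side is finite by Fatou's lemma. The first equality then follows by dominated convergence, because the average of $G(p+\ii t,z)/t$ over $t\in[t_0,2t_0]$ is at most $C\Im z/|z-p|^2$. Now integrate against $|p|\,d\nu_+(p)$ and use $\cE(\mu)=\int U_+\,d\mu$. This shows that the limit in \eqref{vol} is $\frac1\pi\cE(\mu)$.

Let $0\le\psi\le1$ be continuous with compact support in $\cL_\chi$. By \eqref{fkg},
\[
\Var X(1-\psi)\le\Var X(1)-\Var X(\psi).
\]
The limit of the right side as $\epsilon\to0$ tends to $0$ when $\psi$ increases to the indicator of $\cL_\chi$. Using \eqref{fkg} again, we obtain \eqref{line} for every bounded continuous $f$.

It remains to discard large $|\kappa|$. By hypothesis there are a constant $q>1$ and a number $t=t(\epsilon)>0$ such that the positive zeros of $F_m$ are at most $t/q^2$ and its positive poles are at least $tq^2$. Let $n=r-l+1$ and $k>n+2$. In \eqref{ker} for $K(m,k;m,k)$, move the contours to $\Re z=qt$ and $\Re(1/w)=q/t$. There each factor of $F_m$ contributes at most $C|z/w|$ to $|F_m(z)/F_m(w)|$. Hence
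\[
\EE\eta(m,k)\le C^nq^{-2k}.
\]
Conjugating all partitions exchanges $L$ and $R$, and gives the same bound for $1-\EE\eta(m,-k)$. Since $n=O(1/\epsilon)$, for a large constant $A$ the range $|\kappa|>A$ contributes $o(1)$ to $X(f)$ in $L^2$. By (2), this also forces $\cL_\chi\subset[-A,A]$. The proof is complete.\qed

\section{Examples}\label{sect:ex}

In this section, we apply the results to several families of graphs.

\subsection{Piecewise periodic graphs}
Suppose that the letters and signs are piecewise $n$-periodic, and that $x_i=(\tau_ie^{c\epsilon i})^{b_i1}$, where $\tau$ is positive and $n$-periodic and $c\in\RR$. Then Assumption \ref{ap} holds, so Theorem \ref{macro} applies whenever the partition function is finite.

The case $c=-1$ is the setting of \cite[Assumption 5.1]{LV}. Computing the integrals in $\cY_\chi$ shows that the rational function $\mathcal G_\chi$ used there is $e^{-n\cY_\chi}$. Their Assumption 6.2(3) implies the hypothesis of Theorem \ref{macro}(3). Taking $f(\kappa)=e^{-\alpha\kappa}$ recovers \cite[Theorem 7.7]{LV}, with the normalizing factor $2/\sqrt\pi$ made explicit. The extra conditions of \cite{LV} serve to control the nonreal roots of $\mathcal G_\chi=e^{-n\kappa}$. The relevant root is the one with $\cY_\chi=\kappa$, and it is always unique.

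With all letters equal to $L$, Theorem \ref{macro}(1)(2) covers the Schur case of the models in \cite{Ahn20} on bounded intervals, including those with a continuum of singular columns.

\subsection{Random weights}
Suppose that blocks of columns of a fixed length form a stationary ergodic sequence, and that \eqref{adm} holds almost surely. By the ergodic theorem, Assumption \ref{ap} holds almost surely on $[0..\lfloor1/\epsilon\rfloor]$. So Theorem \ref{macro} is a quenched central limit theorem. For the Aztec diamond, whose columns alternate between $(L,+)$ and $(R,-)$, condition \eqref{adm} is empty. All parts of the theorem then hold with no moment or support condition on the weights.

\subsection{Weights bounded away from one}
Suppose $x_i\le x_*<1$ for all $i$. At $s=s(\ii)$, the sum of $x_i/(1+x_i^2)$ over the contributing signs $+$ equals the same sum over the contributing signs $-$, with one column counted fractionally. A contributing column adds at most $x_i/(1+x_i^2)$ to $|Y_s'(\ii)|$, and adds $x_i(1-x_i^2)/(1+x_i^2)^2$ to $\Re Y_s'(\ii)$. So the condition $\Lambda\to\infty$ of Theorem \ref{main} becomes
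\[
\max_m\ \min\Bigl(\sum_{i<m,\ b_i=+}x_i,\ \sum_{i\ge m,\ b_i=-}x_i\Bigr)\longrightarrow\infty.
\]

\subsection{Pyramid partitions}
Here the letters alternate, $b_i=+$ for $i<0$, and $b_i=-$ for $i\ge0$; see \cite{BCC17,bbccr}. The weight $e^{-\epsilon}$ per brick corresponds to $x_i=e^{-\epsilon|i+1/2|}$. Truncate to $[-s..s-1]$, with $s=s(\epsilon)$ so large that $\epsilon s\to\infty$ and the law and mean of $h$ change by $o(1)$. Our constants do not depend on $s$. Then \eqref{conv} holds for all $\chi\in\RR$, with
\[
\cY_\chi(z)=\frac12\log\frac{(1+z)(z+e^{-\chi})}{(1-z)(z-e^{-\chi})},\qquad|\Im\cY_\chi|<\frac\pi2.
\]
For each $z\in\HH$ the function $\chi\mapsto\Im\cY_\chi(z)$ changes sign, so the proof of Theorem \ref{macro}(1)(2) applies unchanged. The equation $\cY_\chi(z)=\kappa$ reads
\[
z^2-(1+e^{-\chi})\tanh(\kappa)\,z+e^{-\chi}=0.
\]
It has nonreal roots exactly when $|\sinh(\chi/2)\sinh\kappa|<1$, and its root in $\HH$ is \eqref{pyr}.

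\begin{thebibliography}{99}

\bibitem{Ahn20} A. Ahn, \emph{Global universality of Macdonald plane partitions}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 1641--1705.

\bibitem{BF14} A. Borodin and P. L. Ferrari, \emph{Anisotropic growth of random surfaces in $2+1$ dimensions}, Comm. Math. Phys. 325 (2014), 603--684.

\bibitem{bbccr} C. Boutillier, J. Bouttier, G. Chapuy, S. Corteel and S. Ramassamy, \emph{Dimers on rail yard graphs}, Ann. Inst. Henri Poincar\'e D 4 (2017), 479--539.

\bibitem{BL21} C. Boutillier and Z. Li, \emph{Limit shape and height fluctuations of random perfect matchings on square-hexagon lattices}, Ann. Inst. Fourier 71 (2021); arXiv:1709.09801.

\bibitem{BCC17} J. Bouttier, G. Chapuy and S. Corteel, \emph{From Aztec diamonds to pyramids: steep tilings}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1407.0665.

\bibitem{BG18} A. Bufetov and V. Gorin, \emph{Fluctuations of particle systems determined by Schur generating functions}, Adv. Math. 338 (2018), 702--781.

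\bibitem{BPZ25} A. Bufetov, L. Petrov and P. Zografos, \emph{Domino tilings of the Aztec diamond in random environment and Schur generating functions}, arXiv:2507.08560.

\bibitem{DFZ26} E. Dimitrov, A. Fu and Z. Zhou, \emph{From the Airy line ensemble to the Gaussian free field}, arXiv:2607.10725.

\bibitem{Dui18} M. Duits, \emph{On global fluctuations for non-colliding processes}, Ann. Probab. 46 (2018), 1279--1350.

\bibitem{DM15} E. Duse and A. Metcalfe, \emph{Asymptotic geometry of discrete interlaced patterns: Part I}, Internat. J. Math. 26 (2015).

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. 22 (1971), 89--103.

\bibitem{Hua26} J. Huang, \emph{Height fluctuation for lozenge tilings of polygons}, arXiv:2609.04789.

\bibitem{Ken01} R. Kenyon, \emph{Dominos and the Gaussian free field}, Ann. Probab. 29 (2001), 1128--1137.

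\bibitem{KO07} R. Kenyon and A. Okounkov, \emph{Limit shapes and the complex Burgers equation}, Acta Math. 199 (2007), 263--302.

\bibitem{LV} Z. Li and M. Vuleti\'c, \emph{Asymptotics of pure dimer coverings on rail-yard graphs}, arXiv:2110.11393.

\bibitem{OR03} A. Okounkov and N. Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. 16 (2003), 581--603.

\bibitem{Pet15} L. Petrov, \emph{Asymptotics of uniformly random lozenge tilings of polygons. Gaussian free field}, Ann. Probab. 43 (2015), 1--43.

\bibitem{Zog25} P. Zografos, \emph{Quenched and annealed CLTs for the one-periodic Aztec diamond in random environment}, arXiv:2510.11846.

\end{thebibliography}

\end{document}
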